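\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\cone}{cone}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bx}{\mathbf{x}}
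\newcommand{\bz}{\mathbf{z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bl}{\boldsymbol{\ell}}

\begin{document}

\title[Volumes of signed flow polytopes]{Volumes of signed flow polytopes and the Chan-Robbins-Yuen formulas of types $C$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The volumes of the type $C$ and type $D$ Chan-Robbins-Yuen polytopes are products of Catalan numbers and a power of $2$. Zeilberger and Corteel, Kim and M\'esz\'aros proved this analytically. We extend the type $C$ formula from complete graphs to all rooted multigraphs: a bijection shows that the type $C$ volume is $4^g$ times a type $A$ volume, where $g$ is the cycle rank. The bijection allows any number of loops at each vertex, and leads to counting proofs of both formulas and of a three-parameter family containing them. We also solve the problem of classifying the signed graphs with loops whose volume is given by the dynamic Kostant partition function. Finally, we give a volume formula for every signed graph and every netflow. It is subtraction-free when the first vertex is the only source, and has signs in general.
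\end{abstract}

\maketitle

\section{Introduction}

The Chan-Robbins-Yuen polytope $CRY_n$ is the flow polytope of the complete graph $K_{n+1}$ with netflow $(1,0,\dots,0,-1)$. Its normalized volume is $\prod_{k=0}^{n-2}\Cat(k)$, where $\Cat(k)=\frac1{k+1}\binom{2k}{k}$. This was conjectured in \cite{cry}, deduced from the Morris identity by Zeilberger \cite{Z}, and recently proved combinatorially by Shyntas \cite{Sh}.

M\'esz\'aros and Morales \cite{mm} defined analogues $CRYC_{n+1}$ and $CRYD_{n+1}$, the flow polytopes with netflow $2\ee_1=(2,0,\dots,0)$ of the complete signed graphs of types $C$ and $D$, and conjectured their volumes. Zeilberger \cite{Z1} settled type $D$ (see also \cite{Kim}), and Corteel, Kim and M\'esz\'aros proved both formulas.

\begin{theorem}[\cite{CKM,Z1}]\label{thm:old}
For $n\ge1$,
\[
\vol(CRYC_{n+1})=2^{n(n-1)}\prod_{k=0}^{n-1}\Cat(k),\qquad
\vol(CRYD_{n+1})=2^{(n-1)^2}\prod_{k=0}^{n-1}\Cat(k).
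\]
\end{theorem}

The first formula says that $\vol(CRYC_{n+1})=4^{\binom n2}\vol(CRY_{n+1})$. In \cite{CKM} the power of $4$ comes from changes of variables in a contour integral. We show that it has a bijective explanation, which does not need the graph to be complete.

Let $H$ be a loopless multigraph on $[n]$, $n\ge 2$, with edges directed towards the larger vertex. Assume that $H$ is \textbf{rooted}, meaning that $d_v=\indeg(v)-1\ge0$ for all $v\geq2$. Its cycle rank is $g=d_2+\dots+d_n$. For $\bl\in\N^n$, let $H^{\bl}$ be the signed graph with one negative and one positive copy of each edge of $H$, and with $\ell_v$ loops at $v$. Let $\widehat H$ be $H$ together with a new vertex $n+1$ and the edges $(v,n+1)$, $v\in[n]$. Write $\A(H)$ for the set of integer flows on $\widehat H$ with netflow $(0,d_2,\dots,d_n,-g)$, and $k_v(f)$ for the value of such a flow $f$ on $(v,n+1)$.

\begin{theorem}\label{thm:double}
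For every rooted $H$ and every $\bl\in\N^n$,
\begin{equation}\label{eq:double}
\vol\F_{H^{\bl}}(2\ee_1)=4^g\sum_{f\in\A(H)}\ \prod_{v=1}^n\binom{k_v(f)+\frac{\ell_v-1}2}{k_v(f)}.
\end{equation}
In particular,
\[
\vol\F_{H^{(1,\dots,1)}}(2\ee_1)=4^g\vol\F_{\widehat H}(\ee_1-\ee_{n+1}),\qquad
\vol\F_{H^{(0,\dots,0)}}(2\ee_1)=\sum_{f\in\A(H)}\prod_{v=1}^n\binom{2k_v(f)}{k_v(f)}.
\]
\end{theorem}

For complete multigraphs we evaluate this sum by a weighted form of the double count in \cite{Sh}.

\begin{theorem}\label{thm:product}
Let $n,p,m\ge1$ and $\ell\ge0$. Let $H$ be the graph on $[n+1]$ with $p$ edges $(1,j)$ for each $j\ge2$ and $m$ edges $(i,j)$ for each $2\le i<j$. With $c=m/2$ and $g=n(p-1)+m\binom n2$,
\[
\vol\F_{H^{(\ell,\dots,\ell)}}(2\ee_1)=4^g\prod_{j=0}^{n-1}
\frac{\Gamma\big(p+\frac{\ell-1}2+(n-1+j)c\big)\,\Gamma(1+c)}
{\Gamma\big(\frac{\ell+1}2+jc\big)\,\Gamma(p+jc)\,\Gamma(1+(j+1)c)}.
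\]
\end{theorem}

This product occurs as a constant term in \cite[Theorem 4.2]{CKM}. What is new is its interpretation as a volume for all $\ell$, and a proof by counting that does not use the Morris identity. The cases $p=m=1$, $\ell\in\{0,1\}$ give, as far as we know, the first combinatorial proof of Theorem \ref{thm:old}.

Both theorems require a volume formula for signed graphs with loops. For loopless graphs, \cite{mm} gives the formula
\begin{equation}\label{eq:dyn}
\vol\F_G(2\ee_1)=K_G^{\rm dyn}(0,d_2,\dots,d_n),
\end{equation}
where $K_G^{\rm dyn}$ is the dynamic Kostant partition function. In \cite{CKM} it is extended to the complete graph of type $C$ by an argument particular to that graph. Section 5 of \cite{CKM} asks for a classification of the graphs with loops that satisfy \eqref{eq:dyn}. It turns out that loops are no obstruction. Call a vertex \textbf{live} if an increasing path of negative edges, possibly of length zero, leads from it to an endpoint of a positive edge.

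\begin{theorem}\label{thm:class}
Let $G$ be a signed graph on $[n]$, with or without loops, such that $\F_G(2\ee_1)\ne\varnothing$. Then \eqref{eq:dyn} holds if and only if every vertex $v\ge2$ has an incoming negative edge, and every vertex that is not live has exactly one. In particular, \eqref{eq:dyn} always holds after deleting the edges on which all flows vanish and then the isolated vertices.
\end{theorem}

We deduce this from Theorem \ref{thm:lidskii}, which gives positive formulas for the volume and for the number of lattice points whenever vertex $1$ is the only source. A second question in \cite[Section 5]{CKM} asks for a generalized Kostant partition function that computes the volume for any signed graph and any netflow. Theorem \ref{thm:all} provides one, at the cost of signs.

\medskip
\textbf{The paper is organized as follows.} Section \ref{sec:back} fixes notation and recalls two type $A$ results. Section \ref{sec:loops} treats graphs with loops and proves Theorem \ref{thm:class}. Section \ref{sec:proofs} proves Theorems \ref{thm:double} and \ref{thm:product}, and refines the former to Ehrhart series. Section \ref{sec:all} deals with arbitrary netflows, and Section \ref{sec:conc} lists what remains open.

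\section{Flow polytopes of signed graphs}\label{sec:back}

\subsection{Signed graphs and flows}
We use the conventions of \cite{mm,CKM}, with $\N=\{0,1,2,\dots\}$. A \textbf{signed graph} $G$ on $[n]$ has a multiset of $N$ edges. An edge $e$ is either a negative edge $(i,j,-)$ with $i<j$ and root $\alpha_e=\ee_i-\ee_j$, or a positive edge $(i,j,+)$ with $i\le j$ and root $\alpha_e=\ee_i+\ee_j$. The edges $(i,i,+)$ are the loops. An ordinary graph is regarded as a signed graph with only negative edges. The \textbf{flow polytope} with \textbf{netflow} $\ba\in\R^n$ is
\[
\F_G(\ba)=\Big\{f\in\R_{\ge0}^N:\ \sum_e f_e\alpha_e=\ba\Big\},
\]
and the \textbf{Kostant partition function} $K_G(\ba)$ counts its integer points. Thus $CRYC_n$ and $CRYD_n$ are the polytopes $\F_{H^{\bl}}(2\ee_1)$ with $H=K_n$ and $\bl=(1,\dots,1)$ or $(0,\dots,0)$.

The \textbf{normalized volume} $\vol$ of an $r$-dimensional flow polytope is $r!$ times its volume relative to the lattice of integer vectors parallel to it. We write $\vol_r$ for the same quantity, extended by zero to empty polytopes and to polytopes of dimension less than $r$.

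Let $\indeg(v)$ be the number of edges $(i,v,-)$. Put $d_v=\indeg(v)-1$ for $v\ge2$, and $\bd=\bd(G)=(0,d_2,\dots,d_n)$. We call $G$ \textbf{rooted} if $\bd\ge0$. In that case an increasing path of negative edges leads from $1$ to each vertex. If a rooted $G$ also has a positive edge, then its roots span $\R^n$, and so $\dim\F_G(\ba)\le N-n$.

\subsection{Dynamic Kostant partition functions}
Define nonnegative integers $K^{(k)}_G(\bc)$ by expanding each factor below as a geometric series:
\begin{equation}\label{eq:gen}
\sum_{k\in\N}\sum_{\bc\in\Z^n}K_G^{(k)}(\bc)\,q^k\bx^{\bc}
=\prod_{(i,j,-)}\frac1{1-x_i/x_j}\prod_{(i,j,+)}\frac1{1-x_i-x_j-qx_ix_j}.
\end{equation}
The \textbf{dynamic Kostant partition function} is $K_G^{\rm dyn}=K_G^{(0)}$; see \cite[Proposition 2.1]{CKM}. A loop at $i$ contributes $(1-2x_i)^{-1}$ to its generating series. No negative power of $x_1$ occurs in \eqref{eq:gen}, so when $c_1=0$ we may set $x_1=0$.

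\subsection{Two type $A$ formulas}
The first is the Lidskii formula of Baldoni and Vergne, written with all edges reversed. It is proved by subdivisions in \cite{mm2}. The second is due to Postnikov and Stanley, and is proved by subdivisions in \cite{mm}.

\begin{theorem}[{\cite[Theorem 38]{BV}, \cite[Theorem 1.1]{mm2}}]\label{thm:typeA}
Let $H$ be a rooted ordinary graph on $[n]$, and let $b_2,\dots,b_n\in\N$. Then
\[
K_H(b_2+\dots+b_n,-b_2,\dots,-b_n)=\sum_{j_2,\dots,j_n\ge0}\ \prod_{v=2}^n\binom{b_v+d_v}{j_v}\,K_H(0,d_2-j_2,\dots,d_n-j_n).
\]
\end{theorem}

\begin{theorem}[\cite{BV,mm}]\label{thm:PS}
For a rooted ordinary graph $H$ on $[n]$ we have $\vol\F_{\widehat H}(\ee_1-\ee_{n+1})=\#\A(H)$.
\end{theorem}

\section{Volumes for graphs with loops via dynamic flows}\label{sec:loops}

\subsection{Lidskii formulas for signed graphs}
Fixing the flow on all positive edges leaves a type $A$ problem. This step treats loops and other positive edges alike.

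\begin{theorem}\label{thm:lidskii}
Let $G$ be a rooted signed graph on $[n]$ with $N$ edges, of which $P\ge1$ are positive, and put $r=N-n$. Let $y,b_2,\dots,b_n\in\N$ and $\ba=(2y+b_2+\dots+b_n,-b_2,\dots,-b_n)$. Then, with all summation indices in $\N$,
\begin{align}
K_G(\ba)&=\sum_{k+j_1+\dots+j_n=r}\binom{y+P-1}{j_1}\prod_{v=2}^n\binom{b_v+d_v}{j_v}\,K_G^{(k)}(0,d_2-j_2,\dots,d_n-j_n),\label{eq:points}\\
\vol_r\F_G(\ba)&=\sum_{j_1+\dots+j_n=r}\binom r{j_1,\dots,j_n}\,y^{j_1}b_2^{j_2}\cdots b_n^{j_n}\,K_G^{\rm dyn}(0,d_2-j_2,\dots,d_n-j_n).\label{eq:vol}
\end{align}
\end{theorem}

\begin{proof}
Set $x_1=0$, $u_v=1+x_v$ and $Q=\prod_{(i,j,-)}(1-x_i/x_j)^{-1}$. For the graph formed by the negative edges of $G$, the right side of Theorem \ref{thm:typeA} is $[\bx^{\bd}]\,Q\prod_{v\ge2}u_v^{b_v+d_v}$.

The coordinates of $\ba$ sum to $2y$, so the total flow on the positive edges is $y$. Fix these flows. A unit of flow on $(i,j,+)$ raises by one the amounts that the negative edges must deliver to $i$ and to $j$, and by two if $i=j$. It therefore multiplies the expression above by $u_iu_j$. Summing over the choices gives
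\begin{equation}\label{eq:master}
K_G(\ba)=[\bx^{\bd}]\ Q\cdot h_y\big(u_iu_j:(i,j,+)\in E(G)\big)\prod_{v=2}^nu_v^{b_v+d_v},
\end{equation}
where $h_y$ is the complete homogeneous symmetric polynomial.

For $e=(i,j,+)$ write $u_iu_j=1+\xi_e$, so that $\xi_e=x_i+x_j+x_ix_j$. Taking the coefficient of $s^y$ in $\prod_e(1-s-s\xi_e)^{-1}=\sum_t s^t(1-s)^{-t-P}h_t(\xi)$ gives
\[
h_y(1+\xi)=\sum_{t\ge0}\binom{y+P-1}{t+P-1}h_t(\xi).
\]
Substitute this in \eqref{eq:master}, and take $x_v^{j_v}$ from $u_v^{b_v+d_v}$. A term of $h_t(\xi)$ that uses $k$ of the quadratic summands $x_ix_j$ has degree $t+k$, and $Q$ has degree zero. Since $\sum_v d_v=N-P-n+1$, such a term can contribute only if
\[
t+P-1=r-k-j_2-\dots-j_n.
\]
Call this number $j_1$. For fixed $k,j_2,\dots,j_n$, the contributing terms of $Q\,h_t(\xi)$ are counted by $K^{(k)}_G(0,d_2-j_2,\dots,d_n-j_n)$, which vanishes if the required $t$ is negative. This proves \eqref{eq:points}.

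By \eqref{eq:points}, $K_G(t\ba)$ is a polynomial in $t\in\N$ of degree at most $r$, and only the terms with $k=0$ contribute to $t^r$. Since $\F_G(\ba)$ is a rational polytope of dimension at most $r$, the coefficient of $t^r$ is $\vol_r\F_G(\ba)/r!$. This gives \eqref{eq:vol}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:class}}
Since $\F_G(2\ee_1)$ is nonempty, its normalized volume is positive and $G$ has a positive edge. If some $v\ge2$ has no incoming negative edge, then $d_v=-1$ while \eqref{eq:gen} contains no negative power of $x_v$. Hence $K_G^{\rm dyn}(\bd)=0$ and \eqref{eq:dyn} fails.

Now let $G$ be rooted. Taking $y=1$ and all $b_v=0$ in \eqref{eq:vol} gives $K_G^{\rm dyn}(\bd)=\vol_{N-n}\F_G(2\ee_1)$. Thus \eqref{eq:dyn} holds exactly when the polytope has dimension $N-n$.

Let $L$ be the set of live vertices; it contains $1$. A vertex outside $L$ meets no positive edge, and its outgoing edges end outside $L$. Applying conservation of flow to these vertices in decreasing order shows that every edge entering them carries zero flow. The other edges form the induced subgraph $G[L]$, which is rooted and has a positive edge.

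A positive edge, together with increasing negative paths from $1$ to its two ends, gives a $2\ee_1$-flow. Every edge of $G[L]$ is used by such a flow, so by averaging there is a flow that is positive on all of $G[L]$. Therefore
\[
\dim\F_G(2\ee_1)=\#E(G[L])-\#L=N-n-\sum_{v\notin L}d_v,
\]
which proves the criterion.

For the last assertion, suppose that every edge is used by some flow and no vertex is isolated. Conservation of flow forces $G$ to be rooted, and then $L=[n]$ by the above.\qed

\begin{example}
After Theorem 2.2 of \cite{CKM}, the graph on $[3]$ with three edges $(1,2,-)$ and the loop $(2,2,+)$ is given as a counterexample to \eqref{eq:dyn}. The cause of the failure is the isolated vertex $3$. On the vertex set $[2]$, the polytope is a unimodular triangle dilated by $2$, and its volume is $4=[x^2](1-2x)^{-1}=K_G^{\rm dyn}(0,2)$. The conditions of Theorem \ref{thm:class} are needed for loopless graphs too, as the graph with edges $(1,2,-),(1,2,+),(1,3,+)$ shows.
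\end{example}

\section{Proofs of Theorems \ref{thm:double} and \ref{thm:product}}\label{sec:proofs}

Put $\gamma_a(k)=a(a+1)\cdots(a+k-1)/k!=\binom{k+a-1}{k}$. Induction on $k$ gives
\begin{equation}\label{eq:gamma}
\sum_{i=0}^k\gamma_a(i)=\gamma_{a+1}(k),\qquad k\,\gamma_a(k)=a\sum_{i=0}^{k-1}\gamma_a(i).
\end{equation}

\subsection{A bijection from dynamic flows to type $A$ flows}
Let $\W_\ell(k)$ be the set of tuples consisting of $k+1$ nonnegative integers and $\ell$ binary words, such that the integers and the lengths of the words add up to $k$.

\begin{lemma}\label{lem:words}
We have $\#\W_\ell(k)=4^k\gamma_{(\ell+1)/2}(k)$.
\end{lemma}

\begin{proof}
For $\ell=0$ both sides equal $\binom{2k}k$. For $\ell=1$, send $(s_0,\dots,s_k,B)$ to the word $0^{s_0}1\,0^{s_1}1\cdots0^{s_k}1\,B$. This is a bijection onto the binary words of length $2k+1$ with more ones than zeros, and there are $4^k$ of those.

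In general $\#\W_\ell(k)=[x^k](1-x)^{-k-1}(1-2x)^{-\ell}$. The identity $1=(1-2x)^2+4x(1-x)$ gives
\[
\#\W_{\ell+2}(k)=\#\W_\ell(k)+4\,\#\W_{\ell+2}(k-1)\qquad(k\ge1).
\]
By \eqref{eq:gamma} the claimed values satisfy the same recurrence, and both sides are $1$ at $k=0$.
\end{proof}

Fix $\bl$. We describe $K^{\rm dyn}_{H^{\bl}}(\bd)$ as the number of ways to choose a term from each factor of \eqref{eq:gen} at $q=0$. Assign to each edge $(i,j)$ of $H$ a pair $(m,W)$, where $m\in\N$ and $W$ is a word in the letters $i,j$. Its weight is $(x_i/x_j)^m\bx^W$, where $\bx^W$ is the product of the variables indexed by the letters of $W$. Assign to each loop at $v$ a binary word $B$, of weight $x_v^{|B|}$. Let $\D(H)$ be the set of assignments whose weights multiply to $\bx^{\bd(H)}$. Then $\#\D(H)=K^{\rm dyn}_{H^{\bl}}(\bd)$.

The exponent of $x_1$ in $\bx^{\bd(H)}$ is zero, so an edge $(1,j)$ always carries $m=0$ and a word $j^s$. The definitions of $\D(H)$ and $\A(H)$ also make sense when $H$ is not rooted, and then both sets are empty.

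\begin{proposition}\label{prop:bij}
There is an explicit bijection
\[
\D(H)\longrightarrow\bigsqcup_{f\in\A(H)}\ \prod_{v=1}^n\W_{\ell_v}(k_v(f)).
\]
\end{proposition}

\begin{proof}
We may assume that $H$ is rooted. If every edge starts at $1$, then $\A(H)$ has one element, with $k_1=0$ and $k_v=d_v$ for $v\geq 2$. An element of $\D(H)$ consists, for each $v\ge2$, of $d_v+1$ powers of the letter $v$ and $\ell_v$ binary words, of total length $d_v$. This is an element of $\W_{\ell_v}(d_v)$, as required.

Otherwise let $i\ge2$ be the least vertex with an outgoing edge, and let $(i,j)$ be such an edge. Since $H$ is rooted, there is an edge $(1,i)$. Obtain $H_1$ from $H$ by replacing $(i,j)$ with a new edge $(1,j)$, and obtain $H_2$ by replacing $(1,i)$ with a new edge $(1,j)$. Then
\[
\bd(H_1)=\bd(H),\qquad \bd(H_2)=\bd(H)-\ee_i+\ee_j.
\]
Both replacements increase the total length of the edges, which is at most $(n-1)\#E(H)$. By induction it suffices to give bijections
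\[
\A(H)\to\A(H_1)\sqcup\A(H_2),\qquad \D(H)\to\D(H_1)\sqcup\D(H_2),
\]
the first of which preserves every $k_v$.

The first is a familiar type $A$ reduction; compare \cite{MS} and \cite[Section 2]{Sh}. A flow in $\A(H)$ vanishes on the edges at $1$. If it also vanishes on $(i,j)$, regard it as an element of $\A(H_1)$. Otherwise subtract one from its value on $(i,j)$ to get an element of $\A(H_2)$.

The second changes only the data on the two chosen edges. In $H$, these are a word $i^s$ on $(1,i)$ and a pair $(m,W)$ on $(i,j)$. Encode them as $(m,U)$ with $U=i^s\,j\,W$. Then $U$ is an arbitrary word in $i,j$ that contains $j$, and the weight is $(x_i/x_j)^m\bx^U/x_j$.

In $H_2$, the data are a word $j^s$ on $(1,j)$ and a pair $(m,W)$ on $(i,j)$. Encode them as $(m,U)$ with $U=j^s\,i\,W$. Now $U$ is an arbitrary word in $i,j$ that contains $i$, and the weight is $(x_i/x_j)^m\bx^U/x_i$.

Map a pair $(m,U)$ for $H$ as follows.
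\begin{itemize}
\item If $U$ contains both letters, take the same pair $(m,U)$ for $H_2$.
\item If $U=j^{t+1}$ and $m>t$, take the pair $(m-t-1,\,i^{t+1})$ for $H_2$.
\item If $U=j^{t+1}$ and $m\le t$, put $i^m$ on $(1,i)$ and $j^{t-m}$ on $(1,j)$ in $H_1$.
\end{itemize}
The first two cases multiply the weight by $x_j/x_i$, and together they produce each pair for $H_2$ exactly once. The third case preserves the weight and produces each pair of words for $H_1$ exactly once. This is the required bijection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:double}]
The graph $H^{\bl}$ is rooted and all its vertices are live, so the volume is $\#\D(H)$ by Theorem \ref{thm:class}. Proposition \ref{prop:bij} and Lemma \ref{lem:words} give \eqref{eq:double}, because $\sum_vk_v(f)=g$. The two special cases follow from Theorem \ref{thm:PS} and from $4^k\gamma_{1/2}(k)=\binom{2k}k$.
\end{proof}

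\begin{example}
For $H=K_4$ the set $\A(H)$ has two elements, with $(k_1,\dots,k_4)=(0,0,1,2)$ and $(0,0,0,3)$. Hence $\vol(CRYC_4)=4^3\cdot2=128$ and $\vol(CRYD_4)=2\cdot6+20=32$.
\end{example}

\subsection{A weighted double count}
Fix $m\ge1$ and put $c=m/2$. Consider the graph on $[n]$ with $m$ distinct edges $(i,j)$ for each $i<j$. Let $a>0$ be real and let $b\in\N$. A \textbf{configuration} consists of numbers $f_e,k_i,w_i\in\N$, for the edges $e$ and the vertices $i$, such that
\begin{equation}\label{eq:cons}
k_i+w_i+\sum_{e\text{ out of }i}f_e=b+\sum_{e\text{ into }i}(f_e+1)\qquad(i\in[n]).
\end{equation}
There are finitely many configurations. The weight of one is $\prod_i\gamma_a(k_i)$. Call $i$ \textbf{active} if $w_i>0$. Let $J_s$ be the total weight of the configurations with exactly $s$ active vertices, and put $M_n(a,b)=J_0$.

For integer $a$, the next recurrence is due to Morales and Shi \cite{MS}, who asked for a combinatorial proof. Shyntas \cite{Sh} gave one for $a=m=1$, $b=0$. We follow that argument, including its bijection for edges with one active end. What we add is that it applies to parallel edges one at a time, and that it is compatible with the weights $\gamma_a$. Type $D$ needs half-integer $a$.

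\begin{lemma}\label{lem:rec}
For $1\le s\le n$,
\[
s\,\big(a+(s-1)c\big)\,J_s=(n-s+1)\,\big(b+(n-s)c\big)\,J_{s-1}.
\]
\end{lemma}

\begin{proof}
Multiply \eqref{eq:cons} by the weight, and sum over all configurations with $s-1$ active vertices and all their inactive vertices $i$. There are four kinds of terms.

The constant $b$ contributes $b(n-s+1)J_{s-1}$ to the right side.

For the term $k_i$, use $k_i\gamma_a(k_i)=a\sum_{t=1}^{k_i}\gamma_a(k_i-t)$ from \eqref{eq:gamma}. Replacing $(k_i,w_i)=(k_i,0)$ by $(k_i-t,t)$ produces each configuration with $s$ active vertices, one of them distinguished, exactly once. So this term contributes $asJ_s$ to the left side.

An edge $e$ with two inactive ends contributes $f_e$ on the left and $f_e+1$ on the right. In total these edges leave $m\binom{n-s+1}2J_{s-1}$ on the right.

Finally, fix $e=(i,j)$ and consider the configurations in which exactly one end of $e$ is active. The left side counts those with $j$ active, together with a mark $t\in\{1,\dots,f_e\}$. The right side counts those with $i$ active, together with a mark in $\{0,\dots,f_e\}$. Given an object on the left, put $\delta=\min(t,w_j)$ and replace
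\[
(f_e,w_i,w_j)=(f_e,0,w_j)\quad\text{by}\quad(f_e-\delta,\ \delta,\ w_j-\delta).
\]
This preserves \eqref{eq:cons} and the weight. If $t\ge w_j$, give the result the mark $t-\delta$; it is then an object on the right. If $t<w_j$, the result is an unmarked configuration with $s$ active vertices, among them $i$ and $j$. Each object of either kind arises exactly once, since $\delta$ is recovered as the new value of $w_i$. Summing over $e$ leaves $m\binom s2J_s$ on the left.

Altogether, $\big(as+m\binom s2\big)J_s=\big(b(n-s+1)+m\binom{n-s+1}2\big)J_{s-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
After deleting vertex $1$ and relabeling, the flows in $\A(H)$ are the configurations with $b=p-1$ and no active vertex. By Theorem \ref{thm:double}, the volume is $4^gM_n(\frac{\ell+1}2,p-1)$.

Let $b\ge1$. When all vertices are active, merge $k_i$ and $w_i$ into the single number $k_i+w_i-1$. By \eqref{eq:gamma} this shows that $J_n=M_n(a+1,b-1)$. Applying Lemma \ref{lem:rec} for $s=1,\dots,n$ gives
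\begin{equation}\label{eq:r1}
M_n(a,b)=M_n(a+1,b-1)\prod_{j=0}^{n-1}\frac{a+jc}{b+jc}.
\end{equation}
If $b=0$, all values at the first vertex vanish, and deleting it gives
\begin{equation}\label{eq:r2}
M_n(a,0)=M_{n-1}(a,m).
\end{equation}
Together with $M_0=1$, these relations determine $M_n(a,b)$, by induction on $n$ and then on $b$. The solution is
\begin{equation}\label{eq:M}
M_n(a,b)=\prod_{j=0}^{n-1}\frac{\Gamma(a+b+(n-1+j)c)\,\Gamma(1+c)}{\Gamma(a+jc)\,\Gamma(b+1+jc)\,\Gamma(1+(j+1)c)}.
\end{equation}
Indeed, this product satisfies \eqref{eq:r1} because $\Gamma(x+1)=x\Gamma(x)$. It turns both sides of \eqref{eq:r2} into
\[
\frac{\prod_{j=n}^{2n-2}\Gamma(a+jc)}{\prod_{j=0}^{n-2}\Gamma(a+jc)}\cdot
\frac{\Gamma(1+c)^{n}}{\prod_{j=1}^{n-1}\Gamma(1+jc)\prod_{j=1}^{n}\Gamma(1+jc)}.\qedhere
\]
\end{proof}

To recover Theorem \ref{thm:old}, take $p=m=1$, so that $4^g=2^{n(n-1)}$ and $M_1(a,0)=1$. For $n\ge2$, equations \eqref{eq:r2} and \eqref{eq:M} give
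\[
\frac{M_n(a,0)}{M_{n-1}(a,0)}=\frac{M_{n-1}(a,1)}{M_{n-1}(a,0)}=\prod_{j=0}^{n-2}\frac{2a+n-2+j}{2+j}.
\]
This ratio is $\Cat(n-1)$ for $a=1$, which is type $C$, and $\frac12\Cat(n-1)$ for $a=\frac12$, which is type $D$.

\subsection{The Ehrhart series}
The same type $A$ flows determine the whole Ehrhart series. The substitution in the proof is a deformation of the quadratic substitution used in \cite[Section 4]{CKM}.

\begin{theorem}\label{thm:ehr}
Let $H$ be rooted, let $o_v$ be the outdegree of $v$ in $H$, and write $k_v=k_v(f)$. Then
\[
\sum_{y\ge0}K_{H^{\bl}}(2y\ee_1)s^y=\frac1{(1-s)^{\ell_1}}\sum_{f\in\A(H)}\ \prod_{v=2}^n\,[x^{k_v}]\,
\frac{(1+x)^{k_v-o_v}}{(1-s(1+x))^{k_v+1}\,(1-s(1+x)^2)^{\ell_v}}.
\]
\end{theorem}

\begin{proof}
Work with power series in $s,x_2/x_3,\dots,x_{n-1}/x_n,x_n$, with $x_2,\dots,x_n$ inverted. As before, $x_1=0$ and $u_v=1+x_v$. By \eqref{eq:master}, the left side is the coefficient of $(x_2\cdots x_n)^{-1}$ in
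\[
\prod_{v=2}^nu_v^{d_v}\prod_{v=1}^n(1-su_v^2)^{-\ell_v}\prod_{(i,j)\in E(H)}\frac1{(x_j-x_i)(1-su_iu_j)}.
\]
Put $\tau_v=x_v(1-su_v)/u_v=1+s-su_v-u_v^{-1}$. Then $(x_j-x_i)(1-su_iu_j)=u_iu_j(\tau_j-\tau_i)$. For each edge $e=(i,j)$, expand $(\tau_j-\tau_i)^{-1}=\sum_{f_e\ge0}\tau_i^{f_e}\tau_j^{-f_e-1}$. This is legitimate because $\tau_i/\tau_j$ is $x_i/x_j$ times a power series. Since $\tau_1=0$, only $f_e=0$ occurs on the edges at $1$.

For a choice of $f$, put $k_v=d_v+\sum_{e\text{ into }v}f_e-\sum_{e\text{ out of }v}f_e$. The corresponding term is
\[
(1-s)^{-\ell_1}\prod_{v=2}^n u_v^{-1-o_v}\,\tau_v^{-k_v-1}\,(1-su_v^2)^{-\ell_v}.
\]
It contributes only if all $k_v\ge0$, that is, if $f$ extends to an element of $\A(H)$. Taking the coefficient of $x_v^{-1}$ in each factor gives the formula.
\end{proof}

For example, $H=K_3$ gives $(1+3s)/(1-s)^7$ for $CRYC_3$ and $(1+s)/(1-s)^4$ for $CRYD_3$.

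\section{Volumes for arbitrary netflows}\label{sec:all}

In general the volume is only piecewise polynomial in $\ba$. We write it as a signed sum of expressions of the shape \eqref{eq:vol}. The method is that of Jeffrey-Kirwan residues and dual bases of iterated residues \cite{BrV,Sz,DP}. It is carried out with permutations in type $A$ in \cite{BDV}, and with nested sets for the classical root systems in \cite{BBCV}. Our contribution is an explicit basis of signed paths, one member of which yields the dynamic Kostant partition function.

Let $G$ be a signed graph on $[n]$ with $N$ edges whose roots span $\R^n$, and put $r=N-n$. The spanning assumption loses nothing. If it fails, add loops one at a time, each raising the rank; when $\F_G(\ba)$ is nonempty these loops carry no flow, so the polytope is unchanged. Let $\kappa(G)$ be the number of connected components of $G$, and let $\cone(G)$ be the cone spanned by its roots.

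\subsection{Path systems}
A \textbf{path system} is a signed graph $T$ on $[n]$ in which each component is a path with arbitrary signs that starts at its smallest vertex, together with one loop at that vertex. This vertex is the \textbf{leader} of the component. There are $(2n-1)!!$ path systems: the vertex $n$ either forms a new path, or is inserted after one of the other $n-1$ vertices with one of two signs.

Fix $T$. Let $\lambda(v)$ be the leader of the component of $v$. Let $\epsilon_v=\pm1$ according as the path from $\lambda(v)$ to $v$ has an even or odd number of positive edges. Put $\bar x_v=0$ for leaders and $\bar x_v=x_v$ otherwise, and make the invertible substitution
\[
z_v=\epsilon_v\big(\tfrac12x_{\lambda(v)}-\bar x_v\big)\qquad(v\in[n]).
\]
The loop at a leader $v$ has $\langle\alpha_e,\bz\rangle=x_v$. The edge of $T$ from $u$ to the next vertex $v$ on its path has $\langle\alpha_e,\bz\rangle=\pm(x_v-\bar x_u)$. Let $\sgn(T)$ be the product of these signs.

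Define a total order $\prec$ on $[n]$ as follows. First list the nonleaders, path by path, moving away from the leader on each path. Then list the leaders in decreasing numerical order. For any edge $e$, let $\tp(e)$ be the $\prec$-largest $v$ such that $x_v$ occurs in $\langle\alpha_e,\bz\rangle$. Define the \textbf{Kostant partition function of $G$ along $T$} by
\[
\sum_{\bc\in\Z^n}K_{G,T}(\bc)\,\bx^{\bc}=\prod_{e\in E(G)}\frac{x_{\tp(e)}}{\langle\alpha_e,\bz\rangle},
\]
where each factor is expanded in the ratios $x_u/x_{\tp(e)}$. Let $d^T_v=\#\{e\in E(G):\tp(e)=v\}-1$, and define $a^T_v$ by $\langle\ba,\bz\rangle=\sum_va^T_vx_v$.

Call a vector \textbf{generic} if it lies on no hyperplane spanned by roots of type $C_n$. Fix a generic $\eta\in\cone(G)$. We say that $T$ is \textbf{admissible} for $\ba$ if $\ba+t\eta\in\cone(T)$ for all small $t>0$. For generic $\ba$, this just means that $T$ carries an $\ba$-flow.

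\begin{theorem}\label{thm:all}
For every $\ba\in\R^n$,
\[
\vol_r\F_G(\ba)=\sum_{T\text{ admissible}}\sgn(T)\,2^{\kappa(G)-\kappa(T)}
\sum_{j_1+\dots+j_n=r}\binom r{j_1,\dots,j_n}\prod_{v=1}^n(a^T_v)^{j_v}\ K_{G,T}(\bd^T-\bj).
\]
\end{theorem}

Suppose that $a_v<0$ for all $v\ge2$ and $\sum_va_v>0$. Then an admissible $T$ must be rooted, so it is the negative path $1,2,\dots,n$ with a loop at $1$. For this $T$, the edges $(i,j,-)$ and $(i,j,+)$ give the forms $x_j-\bar x_i$ and $x_1-\bar x_i-\bar x_j$. Hence $K_{G,T}(\bc)=K_G^{\rm dyn}(0,c_2,\dots,c_n)$ whenever $\sum_v c_v=0$, and for rooted $G$ we recover \eqref{eq:vol}.

\subsection{The proof of Theorem \ref{thm:all}}
Write $R_G=\prod_{e\in E(G)}\langle\alpha_e,\bz\rangle^{-1}$. Let $\Res_T$ be the coefficient of $(x_1\cdots x_n)^{-1}$, after the substitution and expansion attached to $T$. A \textbf{basis} is a signed graph whose roots form a basis of $\R^n$. Path systems are bases.

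\begin{lemma}\label{lem:dual}
For path systems $T$ and $T'$, the number $\Res_TR_{T'}$ is $\sgn(T)$ if $T'=T$, and is zero otherwise.
\end{lemma}

\begin{proof}
The case $T'=T$ follows from the forms of the edges of $T$ computed above. Suppose that $\Res_TR_{T'}\ne0$, and take tops with respect to $T$. By linear independence, at most $t$ edges of $T'$ have their top among the first $t$ vertices in the order $\prec$. If there were fewer, every monomial of $R_{T'}$ would have total degree greater than $-t$ in the first $t$ variables, and the residue would vanish. Hence each vertex is the top of exactly one edge of $T'$.

An edge has a nonleader $v$ as its top exactly when it joins $v$ to an earlier vertex $u$ on the same path of $T$ and has sign $-\epsilon_u\epsilon_v$. The edges of $T'$ of this kind therefore form a spanning tree on each component of $T$. So each component of $T'$ is a union of components of $T$, and its leader $v$ is a leader of $T$.

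If such a union had more than one member, some edge of $T'$ would join the $T$-component of $v$ to a $T$-component with a larger leader. That edge and the loop at $v$ would both have top $v$, which is impossible. Thus $T$ and $T'$ have the same components. Each path of $T'$ is one of the spanning trees above, so it visits its vertices in the same order as $T$, with the same signs. Hence $T'=T$.
\end{proof}

\begin{lemma}\label{lem:span}
There are homogeneous polynomials $p_T$ of degree $r$ such that $R_G=\sum_Tp_T(-\partial_{\bz})R_T$, where the sum is over all path systems.
\end{lemma}

\begin{proof}
Identify roots with linear forms in $\bz$, and order them totally. Suppose that the distinct roots in the denominator of a fraction are dependent. Take a relation, and solve for its largest root: $\beta=\sum c_i\alpha_i$ with all $c_i\neq0$. Multiply the fraction by $1=\sum c_i\alpha_i/\beta$. In each resulting fraction one factor of the denominator has been replaced by a larger one, and the factors still span $\R^n$. The process terminates, and writes $R_G$ as a linear combination of fractions $\prod_{\alpha\in B}\alpha^{-k_\alpha}$, where $B$ is a basis, $k_\alpha\ge1$ and $\sum k_\alpha=N$. Up to a constant, each of these is a derivative of $R_B$ of order $r$.

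It remains to show that the $R_T$ span the same space as all the $R_B$. Let $\Phi_j$ be the set of the $2j-1$ positive roots whose last nonzero coordinate is the $j$th. If $B$ contains two roots $\alpha,\beta\in\Phi_j$, then eliminating that coordinate gives a root $\gamma=c\alpha+c'\beta\in\Phi_i$ with $i<j$ and $cc'\ne0$. We then have
\[
\frac1{\alpha\beta}=\frac c{\gamma\beta}+\frac{c'}{\gamma\alpha}.
\]
Repeating this, we express $R_B$ through bases with one root from each $\Phi_j$. So the $R_B$ span a space of dimension at most $(2n-1)!!$. By Lemma \ref{lem:dual} the $(2n-1)!!$ fractions $R_T$ are linearly independent, and hence they span it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Since the roots of $G$ span $\R^n$, they generate the lattice of integer vectors with even sum on each component. Indeed, modulo the roots of a spanning tree of a component, all its $\ee_v$ agree up to sign, and each further root becomes $0$ or $\pm2\ee_v$. This lattice has index $2^{\kappa(G)}$. The image of Lebesgue measure on $\R^N_{\ge0}$ under $f\mapsto\sum f_e\alpha_e$ therefore has density
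\[
V_G(\ba)=\frac{\vol_r\F_G(\ba)}{r!\,2^{\kappa(G)}},
\]
and $\int V_G(\ba)e^{-\langle\ba,\bz\rangle}d\ba=R_G$ for $z_1>\dots>z_n>0$. In the same way, $R_T$ is the Laplace transform of $2^{-\kappa(T)}$ times the indicator function of $\cone(T)$. Lemma \ref{lem:span} and uniqueness of Laplace transforms give, for almost all $\ba$,
\begin{equation}\label{eq:ae}
\vol_r\F_G(\ba)=\sum_{T:\ \ba\in\cone(T)}2^{\kappa(G)-\kappa(T)}\,r!\,p_T(\ba).
\end{equation}
The left side vanishes outside $\cone(G)$ and is continuous in its interior. So \eqref{eq:ae} holds for every generic $\ba$.

Now let $\ba$ be arbitrary. The vector $\ba+t\eta$ is generic for all small $t>0$. Choose $f^0\in\F_G(\eta)$. As $t\downarrow0$, the compact sets
\[
\F_G(\ba+t\eta)-tf^0=\Big\{f:\ \sum_e f_e\alpha_e=\ba,\ f\ge-tf^0\Big\}
\]
decrease to $\F_G(\ba)$, so their volumes converge to $\vol_r\F_G(\ba)$. Thus \eqref{eq:ae} holds for $\ba$, with the sum taken over the admissible $T$.

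It remains to identify $p_T$. The functional $\Res_T$ annihilates derivatives, so we may integrate by parts. Since $p(\partial_{\bz})\langle\ba,\bz\rangle^r=r!\,p(\ba)$ for $p$ homogeneous of degree $r$, Lemmas \ref{lem:span} and \ref{lem:dual} give
\[
\Res_T\big(\langle\ba,\bz\rangle^rR_G\big)=\sum_{T'}r!\,p_{T'}(\ba)\Res_TR_{T'}=\sgn(T)\,r!\,p_T(\ba).
\]
By the multinomial theorem, the left side is the inner sum in the statement.
\end{proof}

\begin{example}
Let $G$ be the complete graph of type $C_2$, so that $R_G^{-1}=4z_1z_2(z_1^2-z_2^2)$, and let $0<a_2<a_1$. Two path systems are admissible. The one with two loops contributes $a_1^2/2$, and the one with the edge $(1,2,+)$ contributes $-(a_1-a_2)^2/4$. As $\ba\to(2,0)$, the sum tends to $1=\vol(CRYC_2)$.
\end{example}

\section{Conclusion}\label{sec:conc}

Theorem \ref{thm:class} settles the classification problem of \cite{CKM}. Theorem \ref{thm:all} answers the question about arbitrary graphs and netflows, but outside the range of Theorem \ref{thm:lidskii} it involves cancellation. We do not have a subtraction-free formula of this kind for all netflows. Such a formula would in particular give the volume of the Birkhoff polytope.

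A third question in \cite{CKM} asks which flow polytopes have product formulas for their volume. Theorem \ref{thm:double} transfers every product formula for a graph $\widehat H$ to type $C$, but it does not classify them. Finally, our proof that $\vol(CRYC_{n+1})=2^{n-1}\vol(CRYD_{n+1})$ goes through Lemma \ref{lem:rec}, and a direct bijection for this factor would be of interest.

\end{document}
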